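\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\As}{\operatorname{As}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Test vectors for archimedean $L$-factors]{Test vectors for archimedean Rankin-Selberg and Asai $L$-factors}
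\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For any two irreducible generic representations of $\GL_n(F)$ and $\GL_{n'}(F)$, $F=\R$ or $\C$, we show that the Rankin-Selberg $L$-factor is a single zeta integral of smooth vectors. Neither completed tensor products nor finite sums are needed. In fact, every holomorphic multiple of the $L$-factor that decays rapidly in vertical strips is such an integral. We prove the same for the Asai $L$-factor of every nearly tempered representation of $\GL_n(\C)$, and up to a polynomial factor for every generic one. The proofs use Fourier multipliers whose symbols satisfy two-sided bounds on all vertical strips. As a complement, we obtain $K$-finite test vectors for $\GL_n\times\GL_{n-1}$ and $\GL_n\times\GL_n$.
\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be $\R$ or $\C$, and let $\pi$ and $\pi'$ be irreducible generic representations of $\GL_n(F)$ and $\GL_{n'}(F)$, $n\geq n'$. The Rankin-Selberg method attaches a zeta integral $\Psi$ to Whittaker functions $W$ of $\pi$ and $W'$ of $\pi'$ and, if $n=n'$, to a Schwartz function $\Phi$ on $F^n$. By the work of Jacquet and Shalika \cite{JS,J09}, these integrals lie in the space $\LL(\pi\times\pi')$ of holomorphic multiples of the Langlands factor $L(s,\pi\times\pi')$ that decay rapidly in vertical strips. Jacquet \cite[Theorem 2.6]{J09} proved a weak converse. Every element of $\LL(\pi\times\pi')$ is obtained if one replaces the pair $(W,W')$ by an element of the completed tensor product of the Whittaker models and, for $n=n'$, also allows finite sums. When $n'\in\{n-1,n\}$, the $L$-factor itself is a finite sum of integrals of $K$-finite vectors \cite[Theorem 2.7]{J09}; see also \cite{CPS}.

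The \emph{test vector problem} asks whether $L(s,\pi\times\pi')$ is a single integral \cite{H,HJ}. For $n'\in\{n-1,n\}$ it is usually posed for $K$-finite vectors, which are not expected to suffice when $n'\leq n-2$. It has been solved in special cases by explicit computation. Stade \cite{St1,St2} treated spherical representations, Hirano, Ishii and Miyazaki \cite{HIM} the pair $\GL_3\times\GL_2$, Ishii and Miyazaki \cite{IM} certain principal series, and Humphries \cite{H} the case $n'\in\{n-1,n\}$ with $\pi'$ spherical.

Less is known for Flicker's integrals \cite{F}, which represent the Asai $L$-factor of a representation $\pi$ of $\GL_n(\C)$. Beuzart-Plessis \cite{BP} showed that their quotients by $L(s,\pi,\As)$ are entire and, for nearly tempered $\pi$, have no common zero. Particular integrals were computed in \cite{CCI,HJ}. To our knowledge, it has been open whether the Asai factor of a general tempered representation is even a finite sum of them.

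In this article we determine the set of all single integrals in both settings. Theorem \ref{main-RS} states that the Rankin-Selberg integrals of smooth vectors fill out $\LL(\pi\times\pi')$, for all $n\geq n'$ and all $\pi,\pi'$. Theorem \ref{main-As} is its counterpart for Flicker's integrals. There the $L$-factor must be multiplied by a polynomial, which equals $1$ for nearly tempered $\pi$. We do not know whether it always equals $1$.

Our method comes from factorization theory. The theorem of Dixmier and Malliavin \cite{DM}, a basic tool in \cite{J09}, expresses a smooth vector as a finite sum of convolutions. Debrouwere, Prangoski and Vindas \cite{DPV} obtained factorizations with one term for ultradifferentiable vectors of representations of $\R^d$; see \cite{CDHVZ,DHV} for later results on other groups. They exponentiate the Gaussian regularization of a weight, which gives an entire function with two-sided bounds on every strip, and they let this function and its reciprocal act as Fourier multipliers. The same device applies to zeta integrals, because a one-parameter group of scalar matrices multiplies them by $e^{sx}$.

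The proof has two analytic parts. In Section \ref{sect-mult} we adapt the multipliers of \cite{DPV} to smooth vectors and show how to divide by a zeta integral that obeys two-sided bounds. This is enough for $n>n'$. If $n=n'$, and for Flicker's integrals, the multipliers act on $\Phi$ only, so one Whittaker function has to work at all points $s$ at once. In Section \ref{sect-bil} we find it by a general position argument. We then build $\Phi$ by gluing approximate Dirac masses whose width depends on the height $\operatorname{Im}s$. Concentrating $\Phi$ near a point and localizing $W$ in the Kirillov model is the classical way to make an integral non-zero at one given $s$; here this is done for all large heights simultaneously. The main theorems are deduced in Section \ref{sect-proof}.

Finally, in Section \ref{sect-K} we use the general position argument once more to obtain $K$-finite test vectors for $n'\in\{n-1,n\}$. None of our test vectors is explicit.

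\section{Preliminaries}\label{sect-prel}
We always write $s=\sigma+it$. A \emph{strip} is a set $\{|\sigma|\leq A\}$. The Laplace transform of $u\in\DD(\R)$ is $\widehat u(s)=\int_\R u(x)e^{sx}\dd x$.

A \emph{divisor} is a function $d:\C\to\N$ whose support meets every strip in a finite set. Put $q_A(s)=\prod_{|\Ree a|\leq A}(s-a)^{d(a)}$. We define $\LL_d$ as the Fr\'echet space of meromorphic functions $f$ that have a pole of order at most $d(a)$ at each $a\in\C$ and satisfy
$$
\|f\|_{A,k}=\sup_{|\sigma|\leq A}(1+|t|)^k|q_A(s)f(s)|<\infty,\qquad A>0,\ k\in\N.
$$
We set $\MM=\LL_0$. We fix a meromorphic function $\Lambda$ without zeros whose polar divisor is $d$. For $f\in\LL_d$ the quotient $f/\Lambda$ is entire, and $f\mapsto(f/\Lambda)(s)$ is continuous for each $s$. If $L$ is a product of gamma factors with polar divisor $d$, then $L\in\LL_d$, and $\LL_d$ is the space attached to $L$ in \cite{J09}.

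A \emph{weight} is an even Lipschitz function $\nu:\R\to[0,\infty)$ such that $\nu(t)/\log|t|\to\infty$ as $|t|\to\infty$ and $\nu'(t)=O((1+|t|)^{-3/4})$ almost everywhere. Sums of weights are weights. Every weight satisfies
\begin{equation}\label{slow}
|\nu(t+x)-\nu(t)|\leq C|x|^{1/4},\qquad \lim_{|t|\to\infty}(\nu(t+x)-\nu(t))=0,\qquad x\in\R.
\end{equation}
We call a meromorphic function $h$ \emph{$\nu$-elliptic} if for each $A>0$ there are $C,T>0$ such that
$$
C^{-1}e^{-\nu(t)}\leq|h(s)|\leq Ce^{-\nu(t)},\qquad |\sigma|\leq A,\ |t|\geq T.
$$

\begin{lemma}\label{weights}
Let $r_j:\R\to[0,\infty]$, $j\in\N$, satisfy $r_j(t)=O(|t|^{-k})$ as $|t|\to\infty$, for all $k$. There is a weight $\mu$ such that $r_j(t)e^{k\mu(t)}\to0$ as $|t|\to\infty$, for all $j,k\in\N$.
\end{lemma}
\begin{proof}
Choose $T_1<T_2<\cdots$ with $T_l\geq l^4$ and $r_j(t)\leq(1+|t|)^{-l^2}$ for $|t|\geq T_l$ and $j\leq l$. Let $a=0$ on $[0,T_1)$ and $a=l$ on $[T_l,T_{l+1})$. Since $a(x)\leq x^{1/4}$ and $a(x)\to\infty$, the function $\mu(t)=\int_0^{|t|}a(x)(1+x)^{-1}\dd x$ is a weight. For $T_l\leq|t|<T_{l+1}$ and $l\geq j$ we have $r_j(t)e^{k\mu(t)}\leq(1+|t|)^{kl-l^2}$.
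\end{proof}

\begin{lemma}\label{interp}
Let $\Sigma\subset\C$ meet every strip in a finite set. For $a\in\Sigma$ let $g_a$ be a holomorphic germ at $a$ and let $l_a\geq1$. There is an entire function $m$ such that $e^{t^2}m(s)$ is bounded on every strip and $m-g_a$ vanishes to order at least $l_a$ at each $a\in\Sigma$.
\end{lemma}
\begin{proof}
Enumerate $\Sigma$ as $a_1,a_2,\ldots$. Once $m_1,\ldots,m_{j-1}$ are defined, set
$$
m_j(s)=p_\lambda(s)\,e^{2s^2+\lambda(s-a_j)}\prod_{k<j}(s-a_k)^{l_{a_k}}.
$$
Here $\lambda\in\R$, and $p_\lambda$ is the polynomial of degree less than $l_{a_j}$ for which $m_1+\cdots+m_j$ has the prescribed jet at $a_j$. The coefficients of $p_\lambda$ are polynomials in $\lambda$. If $\lambda$ has the sign of $\Ree a_j$, then $|e^{\lambda(s-a_j)}|\leq e^{-|\lambda|}$ for $|\sigma|\leq|\Ree a_j|-1$. We can therefore choose $\lambda$ so that $e^{t^2}|m_j(s)|\leq2^{-j}$ on this set. Any given strip is contained in all but finitely many of these sets, so $m=\sum_jm_j$ has the required properties.
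\end{proof}

\section{Zeta integrals and the main theorems}\label{sect-main}
Let $|\cdot|$ be the normalized absolute value of $F$, and let $\psi(x)=\exp(2\pi i\operatorname{Tr}_{F/\R}x)$. We write $G_n=\GL_n(F)$, $N_n$ for its upper triangular unipotent subgroup, and $e_n=(0,\ldots,0,1)\in F^n$. Representations of $G_n$ are Casselman-Wallach representations, so they are smooth Fr\'echet representations of moderate growth. The Whittaker model of an irreducible generic representation $\pi$ is denoted by $\WW(\pi,\psi)$. Right translation by $g$ is denoted by $R(g)$. We assume throughout that $n\geq2$.

Let $\pi$ and $\pi'$ be irreducible generic representations of $G_n$ and $G_{n'}$, $1\leq n'\leq n$. For $W\in\WW(\pi,\psi)$, $W'\in\WW(\pi',\psi^{-1})$ and $\Phi\in\SSS(F^n)$, the \emph{Rankin-Selberg integrals} are
\begin{align}
\Psi(s,W,W')&=\int_{N_{n'}\backslash G_{n'}}W(\diag(g,1_{n-n'}))W'(g)|\det g|^{s-\frac{n-n'}{2}}\dd g, &&n>n',\label{RS1}\\
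\Psi(s,W,W',\Phi)&=\int_{N_n\backslash G_n}W(g)W'(g)\Phi(e_ng)|\det g|^{s}\dd g, &&n=n'.\label{RS2}
\end{align}
We write $\LL(\pi\times\pi')$ for the space $\LL_d$, where $d$ is the polar divisor of $L(s,\pi\times\pi')$.

Next, let $\pi$ be an irreducible generic representation of $\GL_n(\C)$, and let $\psi_0$ be a non-trivial unitary character of $\C/\R$. For $W\in\WW(\pi,\psi_0)$ and $\Phi\in\SSS(\R^n)$, \emph{Flicker's integral} is
\begin{equation}\label{Fl}
\Psi(s,W,\Phi)=\int_{N_n\backslash G_n}W(g)\Phi(e_ng)|\det g|^s\dd g,\qquad F=\R.
\end{equation}
The representation $\pi$ is induced from characters $\chi_j|\cdot|_\C^{\lambda_j}$ with $\chi_j$ unitary and $\lambda_j\in\R$. It is \emph{nearly tempered} if $|\lambda_j|<1/4$ for all $j$.

In the cases \eqref{RS2} and \eqref{Fl}, we let $w$ stand for the left $N_n$-invariant function $WW'$ and $W|_{G_n}$, respectively, and we put
\begin{equation}\label{J}
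J(s,w)=\int_{N_{n-1}\backslash G_{n-1}}w(\diag(h,1))|\det h|^{s-1}\dd h.
\end{equation}
We shall use the following known facts.
\begin{itemize}
\item[(F1)] There is $\sigma_0$, depending only on the representations, such that \eqref{RS1}--\eqref{J} converge absolutely for $\sigma\geq\sigma_0$ and are continuous in each of $W,W',\Phi$. This is a consequence of the standard majorization of Whittaker functions \cite[Sections 3 and 5]{J09}, \cite[Section 3]{BP}.
\item[(F2)] The integrals \eqref{RS1} and \eqref{RS2} extend to elements of $\LL(\pi\times\pi')$, and their quotients by $L(s,\pi\times\pi')$ have no common zero \cite[Theorems 2.1, 2.3 and 2.6]{J09}.
\item[(F3)] The quotient of \eqref{Fl} by $L(s,\pi,\As)$ extends to an entire function of finite order in strips, and
$$
\frac{\Psi(1-s,\widetilde W,\widetilde\Phi)}{L(1-s,\pi^\vee,\As)}=ce^{c's}\,\frac{\Psi(s,W,\Phi)}{L(s,\pi,\As)}
$$
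for some $c\neq0$ and $c'\in\R$. Here $W\mapsto\widetilde W$ is a bijection onto $\WW(\pi^\vee,\psi_0^{-1})$ and $\widetilde\Phi$ is the Fourier transform of $\Phi$ \cite[Section 3]{BP}.
\item[(F4)] Every smooth function on $\GL_{n-1}$ that is left equivariant under the Whittaker character and compactly supported modulo the unipotent subgroup has the form $h\mapsto W(\diag(h,1))$ for some Whittaker function $W$ of $\pi$ \cite[Proposition 5]{J10}, \cite{Kem}.
\end{itemize}

We can now state our main results.

\begin{theorem}\label{main-RS}
Let $\pi$ and $\pi'$ be irreducible generic representations of $G_n$ and $G_{n'}$.
\begin{itemize}
\item[$(i)$] If $n>n'$, then for every non-zero $W'\in\WW(\pi',\psi^{-1})$,
$$
\{\Psi(\,\cdot\,,W,W')\mid W\in\WW(\pi,\psi)\}=\LL(\pi\times\pi').
$$
\item[$(ii)$] If $n=n'$, there is an open dense set $\Omega\subset\WW(\pi',\psi^{-1})$ such that for every $W'\in\Omega$,
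$$
\{\Psi(\,\cdot\,,W,W',\Phi)\mid W\in\WW(\pi,\psi),\ \Phi\in\SSS(F^n)\}=\LL(\pi\times\pi').
$$
Moreover, the same $W$ can be used for all elements of a given bounded subset of $\LL(\pi\times\pi')$.
\end{itemize}
In particular, $L(s,\pi\times\pi')$ is always a single Rankin-Selberg integral.
\end{theorem}

\begin{theorem}\label{main-As}
Let $\pi$ be an irreducible generic representation of $\GL_n(\C)$. There is a monic polynomial $Q$ such that $Q(s)L(s,\pi,\As)$ has no zeros and, with $d$ denoting the polar divisor of this function,
$$
\{\Psi(\,\cdot\,,W,\Phi)\mid W\in\WW(\pi,\psi_0),\ \Phi\in\SSS(\R^n)\}=\LL_d.
$$
The same $W$ can be used for all elements of a given bounded subset of $\LL_d$. Every zero of $Q$ is a common pole of $L(s,\pi,\As)$ and $L(1-s,\pi^\vee,\As)$. In particular, if $\pi$ is nearly tempered, then $Q=1$ and $L(s,\pi,\As)$ is a single Flicker integral.
\end{theorem}

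The next two sections are purely analytic. We return to zeta integrals in Section \ref{sect-proof}.

\section{Multipliers with two-sided bounds}\label{sect-mult}
A strongly continuous representation $\rho$ of $(\R,+)$ on a Fr\'echet space $E$ is \emph{exponentially bounded} if for every continuous seminorm $p$ there are a continuous seminorm $q$ and $\kappa>0$ such that $p(\rho(x)e)\leq e^{\kappa|x|}q(e)$ for all $x$ and $e$. We call a continuous linear mapping $Z:E\to\LL_d$ \emph{equivariant} if $Z(\rho(x)e)(s)=e^{sx}Z(e)(s)$.

For $m\in\MM$ put
$$
k_m(x)=\frac1{2\pi}\int_\R m(\sigma+it)e^{-(\sigma+it)x}\dd t.
$$
This smooth function does not depend on $\sigma$. Taking $\sigma=\pm A$ gives $|k_m(x)|\leq\|m\|_{A,2}\,e^{-A|x|}$, and Fourier inversion gives $m(s)=\int k_m(x)e^{sx}\dd x$. We may thus define
$$
m(\rho)e=\int_\R k_m(x)\rho(x)e\dd x,\qquad e\in E.
$$
With $p,q,\kappa$ as above and $Z$ equivariant, we have
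\begin{equation}\label{calculus}
p(m(\rho)e)\leq2\|m\|_{\kappa+1,2}\,q(e),\qquad Z(m(\rho)e)=m\,Z(e).
\end{equation}

Let $\gamma(s)=\pi^{-1/2}e^{s^2}$. Then $\int\gamma(s-i\tau)\dd\tau=1$ for all $s\in\C$. The following construction is that of \cite[Section 6]{DPV}, applied to our weights.

\begin{proposition}\label{P}
For each weight $\nu$ the function
$$
P_\nu(s)=\exp\left(\int_\R\gamma(s-i\tau)\nu(\tau)\dd\tau\right)
$$
is entire and has no zeros, and $e^{-\nu(t)}P_\nu(s)\to1$ as $|t|\to\infty$, uniformly on every strip. In particular, $1/P_\nu\in\MM$, and $e^{-\nu(t)}|P_\nu(s)|$ is bounded above and away from $0$ on every strip.
\end{proposition}
\begin{proof}
The exponent minus $\nu(t)$ equals $\int\gamma(\sigma+ix)(\nu(t-x)-\nu(t))\dd x$. By \eqref{slow} and dominated convergence, this tends to $0$ uniformly for $|\sigma|\leq A$.
\end{proof}

Cutting off the kernel of $1/P_\nu$, in the spirit of \cite{DM}, creates zeros but preserves the bounds at infinity.

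\begin{lemma}\label{cutoff}
Let $\nu$ be a weight and let $I$ be a non-empty open interval. There is $u\in\DD(I)$ such that $\widehat u$ is $\nu$-elliptic.
\end{lemma}
\begin{proof}
Translating $u$ multiplies $\widehat u$ by a function $e^{sx_0}$, so we may assume that $0\in I$. Take $\chi\in\DD(I)$ of Gevrey order $3/2$ with $\chi(0)=1$. Then $|\widehat\chi(\sigma+ix)|\leq C_Ae^{-|x|^{1/2}}$ for $|\sigma|\leq A$. For $u=\chi\,k_{1/P_\nu}$ we have
$$
e^{\nu(t)}\widehat u(s)=\frac1{2\pi}\int_\R\widehat\chi(\sigma+ix)\frac{e^{\nu(t)}}{P_\nu(i(t-x))}\dd x.
$$
By \eqref{slow} and Proposition \ref{P}, the last quotient is $O(e^{C|x|^{1/4}})$ and tends to $1$ as $|t|\to\infty$. Hence $e^{\nu(t)}\widehat u(s)$ tends to $\frac1{2\pi}\int\widehat\chi(\sigma+ix)\dd x=\chi(0)=1$, uniformly on every strip.
\end{proof}

We now divide by an elliptic function.

\begin{proposition}\label{division}
Let $\rho$ be an exponentially bounded representation on $E$, and let $Z:E\to\LL_d$ be equivariant.  Suppose that the functions $Z(e)/\Lambda$, $e\in E$, have no common zero, and that $Z(e_0)$ is $\omega$-elliptic for some $e_0\in E$ and some weight $\omega$. Then $Z(E)$ contains every $f\in\LL_d$ such that $|t|^ke^{\omega(t)}f(s)\to0$ as $|t|\to\infty$, uniformly on every strip, for all $k$.
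\end{proposition}
\begin{proof}
By ellipticity, the zero set $\Sigma$ of $Z(e_0)/\Lambda$ meets every strip in a finite set. For $a\in\Sigma$, the vectors $e$ with $(Z(e)/\Lambda)(a)=0$ form a proper closed subspace. Baire's theorem gives $e_1\in E$ such that $Z(e_1)/\Lambda$ has no zero on $\Sigma$. Thus $f/Z(e_1)$ is holomorphic near $\Sigma$. By Lemma \ref{interp}, there is an entire function $m_1$, of size $O(e^{-t^2})$ on every strip, such that
$$
m_0=\frac{f-m_1Z(e_1)}{Z(e_0)}
$$
is entire. On each strip and for large $|t|$ we have $|m_0(s)|\leq Ce^{\omega(t)}(|f(s)|+e^{-t^2})$. Since $\omega(t)=O(|t|^{1/4})$, it follows that $m_0\in\MM$. By \eqref{calculus}, $f=Z(m_0(\rho)e_0+m_1(\rho)e_1)$.
\end{proof}

\begin{corollary}\label{linear}
Let $\rho$ be an exponentially bounded representation on $E$, and let $Z:E\to\LL_d$ be equivariant. Suppose that the functions $Z(e)/\Lambda$ have no common zero and that $Z(E)\supset\{\widehat u\mid u\in\DD(I)\}$ for some non-empty open interval $I$. Then $Z$ is surjective.
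\end{corollary}
\begin{proof}
Given $f\in\LL_d$, apply Lemma \ref{weights} to $r_j(t)=\sup_{|\sigma|\leq j}|f(s)|$ to get a weight $\mu$. By Lemma \ref{cutoff}, $Z(E)$ contains a $\mu$-elliptic function. Now use Proposition \ref{division}.
\end{proof}

\section{A surjectivity criterion for bilinear mappings}\label{sect-bil}
In this section $V$ and $S$ are Fr\'echet spaces, $\rho$ is an exponentially bounded representation on $S$, and $B:V\times S\to\LL_d$ is a continuous bilinear mapping such that $B(v,\cdot\,)$ is equivariant for each $v\in V$. For $s\in\C$ and $v\in V$ we define a linear form $\beta_s(v)$ on $S$ by
$$
\beta_s(v)(\Phi)=(B(v,\Phi)/\Lambda)(s).
$$
We consider the following conditions.
\begin{itemize}
\item[(B1)] For every $s\in\C$ there is $v\in V$ with $\beta_s(v)\neq0$.
\item[(B2)] For some $s_*\in\C$ the space $\beta_{s_*}(V)$ has dimension at least $2$.
\item[(B3)] There are a continuous family $(\Phi_\varepsilon)_{0<\varepsilon\leq1}$ in $S$ and a linear mapping $Y:V\to\LL_d$ with two properties. Each continuous seminorm of $\Phi_\varepsilon$ is $O(\varepsilon^{-N})$ for some $N$. For each $v\in V$, the family $\varepsilon^{-1}(B(v,\Phi_\varepsilon)-Y(v))$ is bounded in $\LL_d$.
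\item[(B4)] $Y(V)\supset\{\widehat u\mid u\in\DD(I)\}$ for some non-empty open interval $I$.
\end{itemize}

\begin{theorem}\label{bilinear}
Assume \emph{(B1)--(B4)}. For every bounded set $\mathfrak B\subset\LL_d$ there is $v\in V$ such that $\mathfrak B\subset\{B(v,\Phi)\mid\Phi\in S\}$.
\end{theorem}

We need two lemmas. Call $v\in V$ \emph{regular} if $\beta_s(v)\neq0$ for all $s\in\C$. Call $v,v'\in V$ \emph{independent} if $\beta_s(v)$ and $\beta_s(v')$ are linearly independent for some $s$. In that case they are linearly independent for all $s$ outside a countable set, because some $2\times2$ minor is a non-zero entire function of $s$.

\begin{lemma}\label{general}
Let $v,v'$ be independent, and suppose that $\beta_s(v)$ and $\beta_s(v')$ never vanish simultaneously. Then $v+zv'$ is regular for all but countably many $z\in\C$.
\end{lemma}
\begin{proof}
If $\beta_s(v)+z\beta_s(v')=0$, then $s$ lies in the countable set just mentioned. For each such $s$ there is at most one such $z$.
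\end{proof}

\begin{lemma}\label{gluing}
Assume \emph{(B3)}. Let $\mu,\nu$ be weights such that $e^{k\nu(t)-\mu(t)}\to0$ as $|t|\to\infty$, for all $k$. If $Y(v)$ is $\nu$-elliptic, then $B(v,\Phi)$ is $(\mu+\nu)$-elliptic for some $\Phi\in S$.
\end{lemma}
\begin{proof}
We split $1/P_\mu$ according to height by setting
$$
m_\tau(s)=\frac{\gamma(s-i\tau)}{P_\mu(s)},\qquad\tau\in\R.
$$
The mapping $\tau\mapsto m_\tau\in\MM$ is continuous. Proposition \ref{P} and \eqref{slow} give
$$
\|m_\tau\|_{A,2}\leq C_A\sup_{t\in\R}(1+|t|)^2e^{-(t-\tau)^2-\mu(t)}\leq C_A'(1+|\tau|)^2e^{-\mu(\tau)}.
$$
Put $\varepsilon(\tau)=e^{-2\nu(\tau)}$ and
$$
\Phi=\int_\R m_\tau(\rho)\Phi_{\varepsilon(\tau)}\dd\tau.
$$
By \eqref{calculus} and (B3), each continuous seminorm of the integrand is, for some $N$, at most a constant times $(1+|\tau|)^2e^{2N\nu(\tau)-\mu(\tau)}$. This function is integrable, so the integral converges in $S$.

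Write $R_\tau=B(v,\Phi_{\varepsilon(\tau)})-Y(v)$. Away from the support of $d$, \eqref{calculus} yields
$$
P_\mu(s)B(v,\Phi)(s)=Y(v)(s)+\int_\R\gamma(s-i\tau)R_\tau(s)\dd\tau.
$$
Fix $A$, and choose $T$ such that $|q_A(s)|\geq1$ for $|\sigma|\leq A$ and $|t|\geq T$. On this set, (B3) gives $|R_\tau(s)|\leq Ce^{-2\nu(\tau)}$ with $C$ independent of $\tau$. By \eqref{slow}, the last integral is then $O(e^{-2\nu(t)})$. Hence $P_\mu B(v,\Phi)$ is $\nu$-elliptic, and the claim follows from Proposition \ref{P}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bilinear}]
We first construct two independent regular vectors. Choose $v'$ with $\beta_{s_*}(v')\neq0$. The set $\Sigma=\{s\mid\beta_s(v')=0\}$ is countable. By (B1) and (B2), the sets
\begin{equation}\label{subspaces}
\{v''\mid\beta_s(v'')=0\},\quad s\in\Sigma,\qquad\text{and}\qquad\{v''\mid\beta_{s_*}(v'')\in\C\beta_{s_*}(v')\}
\end{equation}
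are proper closed subspaces of $V$. By Baire's theorem some $v''$ lies in none of them. Lemma \ref{general} gives $z_1\neq z_2$ such that $v_1=v'+z_1v''$ and $v_2=v'+z_2v''$ are regular. These two vectors are independent.

Next we choose the weights. Let $r_j(t)$ be the supremum of $|f(s)|$ over $|\sigma|\leq j$ and $f\in\mathfrak B\cup\{Y(v_1),Y(v_2)\}$. Lemma \ref{weights} gives a weight $\mu$ such that $r_je^{k\mu}\to0$ at infinity, for all $j,k$. Applying the same lemma to $e^{-\mu}$ gives a weight $\nu$ such that $e^{k\nu-\mu}\to0$ at infinity, for all $k$.

By (B4) and Lemma \ref{cutoff}, there is $v_0\in V$ such that $Y(v_0)$ is $\nu$-elliptic. Then $B(v_0,\cdot\,)\neq0$ by (B3), so $\beta_s(v_0)\neq0$ outside a countable set. Pick $s$ at which $\beta_s(v_0)\neq0$ and $\beta_s(v_1),\beta_s(v_2)$ are linearly independent. The form $\beta_s(v_0)$ cannot be proportional to both of the latter, so we may assume that $v_0$ and $v_1$ are independent. As $v_1$ is regular, Lemma \ref{general} provides a regular vector $v=v_0+zv_1$. Moreover, $Y(v)=Y(v_0)+zY(v_1)$ is $\nu$-elliptic, because $e^{\nu(t)}Y(v_1)(s)\to0$ uniformly on every strip.

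By Lemma \ref{gluing}, the range of the equivariant mapping $Z=B(v,\cdot\,)$ contains a $(\mu+\nu)$-elliptic function. Since $v$ is regular, the functions $Z(\Phi)/\Lambda$ have no common zero. Finally, $|t|^ke^{\mu(t)+\nu(t)}=O(e^{3\mu(t)})$ for every $k$. Proposition \ref{division}, with $\omega=\mu+\nu$, therefore applies to every $f\in\mathfrak B$.
\end{proof}

\section{Proof of the main theorems}\label{sect-proof}
For each of the three families \eqref{RS1}--\eqref{Fl}, let $d(a)$ be the largest order of a pole at $a$ of an integral in the family. In the Rankin-Selberg cases, (F2) says that $d$ is the polar divisor of $L(s,\pi\times\pi')$. For Flicker's integrals, (F3) says that $d$ is at most the polar divisor of $L(s,\pi,\As)$.

We first describe the representations $\rho$. In the cases \eqref{RS2} and \eqref{Fl}, let $\eta$ be the character by which positive scalars act on the functions $w$. We put
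$$
(\rho(x)\Phi)(y)=\eta(a)^{-1}\Phi(a^{-1}y),\qquad a>0,\ |a|^n=e^x.
$$
In the case \eqref{RS1}, let $\eta$ be the central character of $\pi'$. We put
$$
\rho(x)W=\eta(a)^{-1}e^{(n-n')x/2}R(\diag(a^{-1}1_{n'},1_{n-n'}))W,\qquad a>0,\ |a|^{n'}=e^x.
$$
Both representations are smooth and exponentially bounded. A change of variables shows that $\rho(x)$ multiplies $\Psi$ by $e^{sx}$. Consequently, the generator of $\rho$ multiplies $\Psi$ by $s$.

\begin{lemma}\label{continuity}
Each of \eqref{RS1}--\eqref{Fl} defines a jointly continuous multilinear mapping into $\LL_d$.
\end{lemma}
\begin{proof}
For \eqref{RS1} and \eqref{RS2}, the integrals lie in $\LL_d$ by (F2). Consider \eqref{Fl}. Since $s^k\Psi(s,W,\Phi)$ is again a Flicker integral, (F1) shows that $\Psi(s,W,\Phi)$ decays rapidly on every line $\sigma=A$ with $A$ large. By the functional equation and Stirling's formula, it also decays rapidly on $\sigma=-A$. The function $s^kq_A(s)\Psi(s,W,\Phi)$ is holomorphic and of finite order between these lines, by (F3). It is thus bounded there by the Phragm\'en-Lindel\"of principle.

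In all cases, (F1) implies that the mapping has closed graph in each variable. It is therefore separately continuous, and hence jointly continuous, since all spaces are Fr\'echet.
\end{proof}

Let $\VV$ be the algebraic tensor product $\WW(\pi,\psi)\otimes\WW(\pi',\psi^{-1})$ in the case \eqref{RS2}, and let $\VV=\WW(\pi,\psi_0)$ in the case \eqref{Fl}. We regard $\Psi$ as a bilinear mapping $\VV\times\SSS(F^n)\to\LL_d$, and we define $J(s,w)$ for $w\in\VV$ by linearity. We have
\begin{equation}\label{invariance}
\Psi(s,R(g)w,R(g)\Phi)=|\det g|^{-s}\Psi(s,w,\Phi),\qquad g\in G_n.
\end{equation}
Identify $F^n$ with $\R^D$, and let $U$ be the open ball of radius $1/2$ around $e_n$. Fix a test function $\varphi$ of integral $1$, supported in the ball of radius $1/4$ around $0$. We set
$$
\Phi_\varepsilon(y)=\varepsilon^{-D}\varphi((y-e_n)/\varepsilon),\qquad0<\varepsilon\leq1.
$$
This family has the continuity and growth required in (B3).

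\begin{lemma}\label{dirac}
There is a linear mapping $Y:\VV\to\LL_d$ such that, for each $w\in\VV$, the family $\varepsilon^{-1}(\Psi(\,\cdot\,,w,\Phi_\varepsilon)-Y(w))$ is bounded in $\LL_d$. For a suitable normalization of $\dd h$, we have $Y(w)(s)=J(s,w)$ when $\sigma\geq\sigma_0$.
\end{lemma}
\begin{proof}
Let $p$ be a continuous seminorm on $\LL_d$. By Lemma \ref{continuity}, there is $N$, independent of $w$, such that $p(\Psi(\,\cdot\,,w,\Phi))\leq C_w\|\Phi\|_{C^N}$ for all $\Phi\in\DD(U)$. Put $E_\xi(y)=e^{i\xi\cdot(y-e_n)}$. We claim that for all $k\in\N$, $w\in\VV$ and $\chi\in\DD(U)$,
\begin{equation}\label{decay}
p(\Psi(\,\cdot\,,w,\chi E_\xi))\leq C_{k,w,\chi}(1+|\xi|)^{N-k},\qquad\xi\in\R^D.
\end{equation}
This holds for $k=0$. Let $(X_l)$ be a real basis of $\mathfrak{sl}_n(F)$. As $n\geq2$, the corresponding vector fields span the tangent space at every point of $F^n\setminus\{0\}$. Hence $\partial_j=\sum_lX_l\circ a_{lj}+a_j$ on $U$, with smooth functions $a_{lj}$ and $a_j$. It follows that
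$$
i\xi_j\chi E_\xi=\sum_lX_l(a_{lj}\chi E_\xi)+(a_j\chi-\partial_j\chi)E_\xi.
$$
By \eqref{invariance}, $\Psi(s,w,X_l\Phi)=-\Psi(s,X_lw,\Phi)$. Thus \eqref{decay} for $k$ implies \eqref{decay} for $k+1$.

Take $\chi\in\DD(U)$ equal to $1$ on the ball of radius $1/4$ around $e_n$, and let $\mathcal F\varphi(\xi)=\int\varphi(y)e^{-i\xi\cdot y}\dd y$. Fourier inversion gives
$$
\Psi(\,\cdot\,,w,\Phi_\varepsilon)=(2\pi)^{-D}\int_{\R^D}\mathcal F\varphi(\varepsilon\xi)\,\Psi(\,\cdot\,,w,\chi E_\xi)\dd\xi.
$$
Define $Y(w)$ as the same integral with $\varepsilon=0$. It converges in $\LL_d$ by \eqref{decay}. The first assertion follows from \eqref{decay} and the bound $|\mathcal F\varphi(\varepsilon\xi)-1|\leq C\varepsilon|\xi|$.

For $y\in U$ let $g_y$ be the matrix with rows $e_1,\ldots,e_{n-1},y$, where $(e_j)$ is the standard basis. Write $g=u\diag(h,1)g_y$ with $u$ in the unipotent radical of the mirabolic subgroup. In these coordinates the Haar measure is $|\det h|^{-1}|y_n|^{-1}\dd u\dd h\dd y$. Hence
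$$
\Psi(s,w,\Phi_\varepsilon)=\int_U\Phi_\varepsilon(y)|y_n|^{s-1}J(s,R(g_y)w)\dd y,\qquad\sigma\geq\sigma_0.
$$
By (F1), $J(s,R(g_y)w)$ is continuous in $y$. Letting $\varepsilon\to0$ gives $Y(w)(s)=J(s,w)$.
\end{proof}

\begin{lemma}\label{kirillov}
As $W$ varies, each of the following families contains $\{\widehat u\mid u\in\DD(I)\}$ for some non-empty open interval $I$:
\begin{itemize}
\item[$(a)$] $\Psi(\,\cdot\,,W,W')$ in the case \eqref{RS1}, for fixed $W'\neq0$;
\item[$(b)$] $Y(W\otimes W')$ in the case \eqref{RS2}, for fixed $W'$ with $W'(1)\neq0$;
\item[$(c)$] $Y(W)$ in the case \eqref{Fl}.
\end{itemize}
\end{lemma}
\begin{proof}
Let $r=n'$ in $(a)$, and let $r=n-1$ otherwise. Let $H_r$ be the lower triangular subgroup of $G_r$. The cell $N_rH_r$ is open and dense in $G_r$, with complement of measure zero. On it, the quotient measure is a right Haar measure $\dd b$ of $H_r$.

The group $H_r$ is a closed submanifold of the lower triangular subgroup of $\GL_{n-1}$, taken over $\C$ in $(c)$. So any $\phi\in\DD(H_r)$ extends to a test function on the latter group. It extends further to $\GL_{n-1}$, equivariantly on the open cell and by zero elsewhere. By (F4), $\phi$ is therefore the restriction of some $W$. For this $W$, the function in question equals
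$$
\int_{H_r}\phi(b)w'(b)|\det b|^{s-c}\dd b,
$$
first for large $\sigma$ and then for all $s$ by analytic continuation. Here $c$ is a constant, and $w'(b)$ is $W'(b)$, $W'(\diag(b,1))$ or $1$, respectively. In each case $w'(b_0)\neq0$ for some $b_0\in H_r$. Thus $\phi w'|\det|^{-c}$ can be any test function supported in a fixed neighborhood of $b_0$. Since $b\mapsto\log|\det b|$ is a submersion, the push-forwards of these test functions include $\DD(I)$ for some interval $I$.
\end{proof}

\begin{lemma}\label{rank}
In the cases \eqref{RS2} and \eqref{Fl}, there is a real $s_*>\sigma_0$ such that the space $\Theta=\{\Psi(s_*,w,\cdot\,)\mid w\in\VV\}$ of tempered distributions has dimension at least $2$. In the case \eqref{RS2}, the set $\Omega_0$ of all $W'$ for which $W\mapsto\Psi(s_*,W,W',\cdot\,)$ has rank at least $2$ is open and dense.
\end{lemma}
\begin{proof}
Choose $s_*>\sigma_0$ such that $\eta(a)\neq|a|^{n(1-s_*)}$ for some $a>0$. By Lemmas \ref{dirac} and \ref{kirillov}, some $\theta\in\Theta$ is non-zero on $F^n\setminus\{0\}$. Suppose that $\Theta=\C\theta$. By \eqref{invariance}, the perfect group $\SL_n(F)$ acts on this line, so it fixes $\theta$. Hence $\theta$ is a non-zero multiple of Lebesgue measure on $F^n\setminus\{0\}$. But replacing $\Phi$ by $\Phi(a^{-1}\,\cdot\,)$ multiplies $\theta(\Phi)$ by $\eta(a)|a|^{ns_*}$ and the integral of $\Phi$ by $|a|^n$. This contradicts the choice of $s_*$.

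The complement of $\Omega_0$ is the common zero set of a family of $2\times2$ minors, which are continuous quadratic polynomials in $W'$. So it suffices to show that $\Omega_0$ is non-empty. Otherwise the operators $W\mapsto\Psi(s_*,W,W',\cdot\,)$ form a vector space of operators of rank at most one. The sum of two rank one operators with different images and different kernels has rank two. Hence the non-zero operators in this space have either the same image or the same kernel. The first case is excluded by $\dim\Theta\geq2$. In the second case the kernel is a closed hyperplane of $\WW(\pi,\psi)$, and it is $G_n$-invariant by \eqref{invariance}. This is impossible because $\pi$ is irreducible and infinite-dimensional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-RS}]
Fix $a\in\C$. Consider the vectors $W'$ such that $\Psi/L(\,\cdot\,,\pi\times\pi')$ vanishes at $a$ for all choices of the remaining data. They form a closed subspace, by Lemma \ref{continuity}. It is $G_{n'}$-invariant, because translating all data by $g\in G_{n'}$ multiplies $\Psi$ by a power of $|\det g|$. It is proper by (F2), and hence it is zero. We conclude that
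\begin{equation}\label{nozero}
\text{for each fixed $W'\neq0$, the functions $\Psi/L(\,\cdot\,,\pi\times\pi')$ have no common zero.}
\end{equation}
Part $(i)$ follows from \eqref{nozero}, Lemma \ref{continuity}, Lemma \ref{kirillov}$(a)$ and Corollary \ref{linear}.

For part $(ii)$, let $\Omega=\{W'\in\Omega_0\mid W'(1)\neq0\}$, which is open and dense. Fix $W'\in\Omega$ and set $B(W,\Phi)=\Psi(\,\cdot\,,W,W',\Phi)$. Condition (B1) is \eqref{nozero}, while (B2), (B3) and (B4) hold by Lemmas \ref{rank}, \ref{dirac} and \ref{kirillov}$(b)$, respectively. Theorem \ref{bilinear} gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-As}]
Set $B(W,\Phi)=\Psi(\,\cdot\,,W,\Phi)$. Conditions (B2)--(B4) hold by Lemmas \ref{rank}, \ref{dirac} and \ref{kirillov}$(c)$. Condition (B1) holds on the support of $d$ by the definition of $d$. At any other point $a$, choose $W$ with $Y(W)(a)\neq0$; then $\Psi(a,W,\Phi_\varepsilon)\neq0$ for small $\varepsilon$. By Theorem \ref{bilinear}, the integrals fill out $\LL_d$, and one $W$ serves for each bounded set.

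It remains to compare $d$ with the polar divisor $d_L$ of $L(s,\pi,\As)$, for which we argue as in \cite{BP}. We know that $d\leq d_L$. Suppose that $a$ is not a pole of $L(1-s,\pi^\vee,\As)$. By (B1) for $\pi^\vee$, there are $W,\Phi$ with $\Psi(1-a,\widetilde W,\widetilde\Phi)\neq0$. The functional equation then shows that $\Psi(s,W,\Phi)/L(s,\pi,\As)$ does not vanish at $a$, so $d(a)=d_L(a)$. Thus $d$ and $d_L$ can only differ at common poles of the two $L$-factors. These lie in a strip and so are finite in number. We take $Q(s)=\prod_a(s-a)^{d_L(a)-d(a)}$.

If $\pi$ is nearly tempered, so is $\pi^\vee$. The poles of $L(s,\pi,\As)$ satisfy $\sigma\leq2\max_j|\lambda_j|<1/2$, and those of $L(1-s,\pi^\vee,\As)$ satisfy $\sigma>1/2$. Hence $Q=1$.
\end{proof}

\section{The test vector problem for $K$-finite vectors}\label{sect-K}
The vectors $W$ constructed above are smooth, but need not be finite under the standard maximal compact subgroup $K$. If $n'\in\{n-1,n\}$ and one only wants to represent the $L$-factor, polynomial multipliers suffice and $K$-finiteness can be retained.

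A Schwartz function on $F^n$ is \emph{standard} if it is a polynomial in the real coordinates times $\exp(-\pi[F:\R]\sum_jy_j\overline{y_j})$. Standard functions are $K$-finite and dense in $\SSS(F^n)$. We need one more known fact, which underlies \cite[Theorem 2.7]{J09} (see its proof, and \cite{CPS}). It is not used elsewhere in this article.
\begin{itemize}
\item[(F5)] If $n'\in\{n-1,n\}$, the functions $W,W'$ are $K$-finite and $\Phi$ is standard, then $\Psi/L(\,\cdot\,,\pi\times\pi')$ is a polynomial.
\end{itemize}

\begin{theorem}\label{K-finite}
Let $\pi$ and $\pi'$ be irreducible generic representations of $G_n$ and $G_{n'}$.
\begin{itemize}
\item[$(i)$] If $n'=n-1$, then for every non-zero $K$-finite $W'$ there is a $K$-finite $W$ such that $\Psi(s,W,W')=L(s,\pi\times\pi')$.
\item[$(ii)$] If $n'=n$, there are $K$-finite $W,W'$ and a standard $\Phi$ such that $\Psi(s,W,W',\Phi)=L(s,\pi\times\pi')$.
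\end{itemize}
\end{theorem}
\begin{proof}
We take $\Lambda=L(\,\cdot\,,\pi\times\pi')$. The generator of $\rho$ preserves $K$-finite Whittaker functions in case $(i)$ and standard functions in case $(ii)$, and it multiplies $\Psi$ by $s$.

$(i)$ By (F5), the quotients $\Psi(\,\cdot\,,W,W')/\Lambda$ with $W$ $K$-finite form an ideal of $\C[s]$. It has no common zero, by \eqref{nozero} and the density of $K$-finite vectors. So it contains $1$.

$(ii)$ Choose a $K$-finite $W'$ in the open dense set $\Omega$, and let $B(W,\Phi)=\Psi(\,\cdot\,,W,W',\Phi)$. Pick a $K$-finite $v'$ with $\beta_{s_*}(v')\neq0$. By (F5) and the density of standard functions, $\Sigma=\{s\mid\beta_s(v')=0\}$ is finite. The complement of the finitely many subspaces \eqref{subspaces} is open and dense, so it contains a $K$-finite vector $v''$. By Lemma \ref{general}, some $W=v'+zv''$ is regular. The quotients $\Psi(\,\cdot\,,W,W',\Phi)/\Lambda$ with $\Phi$ standard then form an ideal of $\C[s]$ without common zeros, and this ideal contains $1$.
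\end{proof}

\begin{thebibliography}{99}
\bibitem{BP} R.~Beuzart-Plessis, \emph{Archimedean theory and $\epsilon$-factors for the Asai Rankin-Selberg integrals}, in: Relative Trace Formulas, Simons Symposia, Springer, 2021, 1--50.
\bibitem{CDHVZ} S.~Chaves, A.~Debrouwere, A.~Hern\'andez Alvarado, J.~Vindas, R.~Zamora, \emph{Strong factorization theorem for smooth vectors of exponential solvable Lie group representations}, arXiv:2604.20998.
\bibitem{CCI} S.-Y.~Chen, Y.~Cheng, I.~Ishikawa, \emph{Gamma factors for Asai representations of $\GL_2$}, J. Number Theory 209 (2020), 83--146.
\bibitem{CPS} J.~W.~Cogdell, I.~I.~Piatetski-Shapiro, \emph{Remarks on Rankin-Selberg convolutions}, in: Contributions to Automorphic Forms, Geometry, and Number Theory, Johns Hopkins Univ. Press, 2004, 255--278.
\bibitem{DHV} A.~Debrouwere, M.~Huttener, J.~Vindas, \emph{Strong factorization of ultradifferentiable vectors associated with compact Lie group representations}, arXiv:2412.18698.
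\bibitem{DPV} A.~Debrouwere, B.~Prangoski, J.~Vindas, \emph{Factorization in Denjoy-Carleman classes associated to representations of $(\R^d,+)$}, arXiv:2006.04861.
\bibitem{DM} J.~Dixmier, P.~Malliavin, \emph{Factorisations de fonctions et de vecteurs ind\'efiniment diff\'erentiables}, Bull. Sci. Math. 102 (1978), 305--330.
\bibitem{F} Y.~Z.~Flicker, \emph{Twisted tensors and Euler products}, Bull. Soc. Math. France 116 (1988), 295--313.
\bibitem{HIM} M.~Hirano, T.~Ishii, T.~Miyazaki, \emph{Archimedean zeta integrals for $GL(3)\times GL(2)$}, Mem. Amer. Math. Soc. 278 (2022).
\bibitem{H} P.~Humphries, \emph{Archimedean newform theory for $\GL_n$}, J. Inst. Math. Jussieu 24 (2025), 41--116.
\bibitem{HJ} P.~Humphries, Y.~Jo, \emph{Test vectors for archimedean period integrals}, Publ. Mat. 68 (2024), 139--185.
\bibitem{IM} T.~Ishii, T.~Miyazaki, \emph{Calculus of archimedean Rankin-Selberg integrals with recurrence relations}, Represent. Theory 26 (2022), 714--763.
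\bibitem{J09} H.~Jacquet, \emph{Archimedean Rankin-Selberg integrals}, in: Automorphic Forms and $L$-functions II. Local Aspects, Contemp. Math. 489, Amer. Math. Soc., 2009, 57--172.
\bibitem{J10} H.~Jacquet, \emph{Distinction by the quasi-split unitary group}, Israel J. Math. 178 (2010), 269--324.
\bibitem{JS} H.~Jacquet, J.~Shalika, \emph{Rankin-Selberg convolutions: Archimedean theory}, in: Festschrift in Honor of I.~I.~Piatetski-Shapiro, Part I, Weizmann, 1990, 125--207.
\bibitem{Kem} A.~Kemarsky, \emph{A note on the Kirillov model for representations of $\GL_n(\C)$}, C. R. Math. Acad. Sci. Paris 353 (2015), 579--582.
\bibitem{St1} E.~Stade, \emph{Mellin transforms of $GL(n,\R)$ Whittaker functions}, Amer. J. Math. 123 (2001), 121--161.
\bibitem{St2} E.~Stade, \emph{Archimedean $L$-factors on $GL(n)\times GL(n)$ and generalized Barnes integrals}, Israel J. Math. 127 (2002), 201--219.
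\end{thebibliography}
\end{document}
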